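# Bisimplicial separators: optimal tree decompositions, quartic recognition, and Π₂ᵖ-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G_k$ be the class of graphs in which every minimal separator is a union of $k$ cliques. We show that these graphs, and more generally all $K_{2,k+1}$-induced-minor-free graphs, have tree-independence number at most $k$. This is optimal, and for $k\ge2$ it reduces the running time for Maximum Weight Stable Set from $O(n^{2k+2})$ to $O(n^{k+1})$. We recognize $\mathcal G_2$ in $O(n^4)$ time; the recent algorithm of Chudnovsky and Maier takes $\Omega(n^{28})$ time. For every $k\ge3$, we prove that recognizing $\mathcal G_k$ is $\Pi_2^p$-complete.

## 1. Introduction

Milanič, Penev, Pivač and Vušković [1] introduced the classes $\mathcal G_k$. The class $\mathcal G_1$ consists of the chordal graphs, and $\mathcal G_2$ contains all circular-arc graphs and all 1-perfectly-orientable graphs. The *tree-independence number* of a graph is the least $t$ such that some tree decomposition has no stable set of size $t+1$ inside a bag.

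### Previous results

**Stable sets.** Dallard, Milanič and Štorgel [2, Lemma 3.2] showed that a graph is $K_{2,k+1}$-induced-minor-free if and only if no minimal separator contains a stable set of size $k+1$. All graphs in $\mathcal G_k$ have this property. They proved that such graphs have tree-independence number at most $2k$, and at most $3$ when $k=2$ (see also [5, Proposition 6.4]). The $O(n^{2k+2})$ algorithm for Maximum Weight Stable Set in [1] comes from their work.

**Recognition for $k=2$.** This problem was left open in [1]. Chudnovsky and Maier [3] recently solved it in polynomial time. Their algorithm enumerates all sets of at most 22 vertices and, for each, all sets of at most 6 further vertices. It therefore takes $\Omega(n^{28})$ time on members of $\mathcal G_2$. It also calls a shortest odd hole algorithm and the $K_{2,3}$-induced-minor test of Dallard et al. [4].

**Recognition for $k\ge3$.** This problem was shown to be NP-hard in [1].

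### New results

**Theorem A.** *Every graph has a tree decomposition, computable in $O(n^3)$ time, in which every stable set of size at least two that lies in a bag also lies in a minimal separator. Consequently:*

1. *For $k\ge1$, every $K_{2,k+1}$-induced-minor-free graph has tree-independence number at most $k$. The bound is attained in $\mathcal G_k$.*
2. *For fixed $k\ge2$, Maximum Weight Stable Set can be solved in $O(n^{k+1})$ time on these graphs, and in particular on $\mathcal G_k$.*

For comparison, our dynamic program would take $O(n^{2k+1})$ time on the decompositions of [2], and $O(n^4)$ time when $k=2$.

**Theorem B.** *There is a deterministic $O(n^4)$-time algorithm that decides whether $G\in\mathcal G_2$ and, if not, returns a minimal separator that is not a union of two cliques.*

The algorithm uses neither of the two subroutines of [3], nor fast matrix multiplication. The proof also gives a structural characterization of $\mathcal G_2$ (Theorem 5.3) and an $O(n^{4.38})$-time test for a $K_{2,3}$ induced minor (Corollary 4.4).

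**Theorem C.** *For every fixed $k\ge3$, recognizing $\mathcal G_k$ is $\Pi_2^p$-complete.*

Thus for $k\ge3$ the problem lies in neither NP nor coNP unless the polynomial hierarchy collapses.

## 2. Preliminaries

Graphs are finite and simple. The input $G=(V,E)$ has $n$ vertices and is stored as an adjacency matrix. Arithmetic on weights has unit cost.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. A set is *connected* if it is nonempty and induces a connected graph. Two sets are *complete* (*anticomplete*) if they are disjoint and all (no) edges between them are present. A vertex is not its own nonneighbor. We write $X+v$ and $X-v$ for adding and removing a vertex. A *triad* is a stable set of size three. A set is *bisimplicial* if it is a union of two cliques, that is, if it induces a bipartite subgraph of the complement $\overline G$.

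A component $D$ of $G-S$ is *full* if $N(D)=S$. We use the standard fact that $S$ is a minimal separator if and only if $G-S$ has at least two full components.

Let $A,B$ be connected and anticomplete, and let $D$ be the component of $G-N[A]$ containing $B$. Then
$$N(A)\cap N(B)\subseteq N(D)\subseteq N(A).$$
The set $N(D)$ is a minimal separator, because both $D$ and the component of $G-N(D)$ containing $A$ are full.

A *witness* is a triple $(A,B,C)$ in which $A,B$ are connected and anticomplete, and $C$ is an odd cycle of $\overline G$ whose vertices lie in $N(A)\cap N(B)$. By the above, $G\notin\mathcal G_2$ if and only if $G$ has a witness.

A *singleton witness* has $|A|=1$ or $|B|=1$. A *triad witness* has $|C|=3$. By [2, Lemma 3.2], a triad witness exists if and only if $K_{2,3}$ is an induced minor of $G$.

## 3. Proof of Theorem A

We build the decomposition from the root down. Each bag is obtained from the current boundary by adding a single vertex or a minimal separator, much as in the description of potential maximal cliques by Bouchitté and Todinca [6]. We choose the separator so that the vertices it gains are complete to the vertices it loses.

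Call a connected set $D$ *admissible* if:

- **(D1)** any two nonadjacent vertices of $N(D)$ are joined by a path whose interior avoids $N[D]$;
- **(D2)** every stable subset of $N(D)$ of size at least two lies in a minimal separator.

**Lemma 3.1.** *Given an admissible set $D$, one can find in $O(n^2)$ time a nonempty set $X\subseteq D$ such that every stable subset of $N(D)\cup X$ of size at least two lies in a minimal separator, and every component of $G[D\setminus X]$ is admissible.*

*Proof.* Put $S=N(D)$. For any $X\subseteq D$, each component $D'$ of $G[D\setminus X]$ satisfies $N(D')\subseteq S\cup X$ and $N[D']\subseteq N[D]$.

If $S$ is complete to $D$ (in particular, if $S=\emptyset$), let $X$ consist of any one vertex of $D$. Every stable subset of $S\cup X$ of size at least two lies in $S$, so the conclusions follow from (D1) and (D2).

Otherwise, start with $M=\{v\}$, where $v\in D$ has a nonneighbor in $S$. Maintain the set $U=S\setminus N(M)$. While some vertex of $N(M)\cap D$ has a nonneighbor in $U$, add that vertex to $M$. Throughout, $M$ is connected and $U$ is nonempty. Since $U$ only shrinks, each vertex needs to be examined once, so this takes $O(n^2)$ time.

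At the end, put
$$X=N(M)\cap D,\qquad T=N(M)=(S\setminus U)\cup X.$$
Since $U\ne\emptyset$, we have $M\neq D$, and hence $X\ne\emptyset$. By the stopping rule, $X$ is complete to $U$. Therefore
$$\text{every stable subset of } S\cup X \text{ lies in } S \text{ or in } T. \tag{1}$$

We claim that $T$ is a minimal separator. The set $M$ is a full component of $G-T$. Choose $u\in U$, and let $K\neq M$ be the component of $G-T$ containing $u$. Every vertex of $X$ is adjacent to $u$. By (D1), every vertex of $T\cap S$ is adjacent to $u$ or is joined to $u$ by a path whose interior avoids $N[D]\supseteq T$. So $K$ is full, which proves the claim.

The assertion about stable sets now follows from (1) and (D2). It gives (D2) for each component $D'$ of $G[D\setminus X]$.

It remains to check (D1) for $D'$. Note that $M$ is one of these components. By (1), a nonadjacent pair in $N(D')$ lies in $S$ or in $T$. If it lies in $S$, use (D1) for $D$. If it lies in $T$, join it through $K$ when $D'=M$, and through $M$ otherwise. ∎

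*Proof of Theorem A.* The components of $G$ are admissible. Starting from them, process an admissible set $D$ as follows. Take the set $X_D$ given by Lemma 3.1, create a node with bag $N(D)\cup X_D$, and make the components of $G[D\setminus X_D]$ its children.

The children of $D$ are pairwise anticomplete, and their neighborhoods lie in the bag of $D$. By induction, the subtree at $D$ is a tree decomposition of $G[N[D]]$. Join the trees for the components of $G$ arbitrarily. The nonempty sets $X_D$ partition $V$, so there are at most $n$ nodes and the construction takes $O(n^3)$ time. This proves the first assertion and, with [2, Lemma 3.2], the upper bound in part 1.

For sharpness, $K_{k,k}$ is covered by $k$ cliques and so belongs to $\mathcal G_k$. Every tree decomposition has a bag containing some closed neighborhood: take a simplicial vertex of the chordal graph obtained by making all bags cliques. In $K_{k,k}$, this bag contains a stable set of size $k$.

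For part 2, let $w$ be the weight function. For a node $D$ and a stable set $I\subseteq N(D)$, let $f_D(I)$ be the maximum weight of a stable subset of $D$ anticomplete to $I$. Then
$$f_D(I)=\max_J\Big(w(J\cap X_D)+\sum_{D'\text{ child of }D} f_{D'}(J\cap N(D'))\Big),$$
where $J$ ranges over the stable subsets of $N(D)\cup X_D$ with $J\cap N(D)=I$.

Each such $J$ has at most $k$ vertices. Enumerating all $J$ once computes the table of a node with $c$ children in $O((1+c)n^k)$ time. The total is $O(n^{k+1})$. The optimum is the sum of $f_D(\emptyset)$ over the components $D$ of $G$, and an optimal set is recovered by backtracking. ∎

## 4. Sweeps

A graph in $\mathcal G_2$ can have exponentially many minimal separators. We show that one chain of them for each pair of vertices suffices to detect singleton and triad witnesses.

Fix distinct nonadjacent vertices $a,b$. A set $X$ is *rooted at $a$* if $a\in X$ and every vertex of $N(X)$ has a neighbor in the component of $G[X]$ containing $a$. Adding a vertex of $N(X)$ to $X$ preserves this property.

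A *cut* is a partition $(A,S,B)$ of $V$, with $S$ possibly empty, such that $A$ is rooted at $a$, $B$ is rooted at $b$, and $N(A)=N(B)=S$. The components of $G-S$ containing $a$ and $b$ are then full, so $S$ is a minimal separator. The following fact and its symmetric version follow directly from the definitions.

> **(★)** Let $X,Y$ be anticomplete and rooted at $a,b$, respectively. If $N(X)\subseteq N(Y)$, then $(X,\,N(X),\,V\setminus N[X])$ is a cut whose third part contains $Y$.

A *sweep from $a$ to $b$* is a sequence of cuts $(A_i,S_i,B_i)$, $0\le i\le r$, such that:

- **(S1)** $A_i\subseteq A_{i+1}$ and $B_i\supseteq B_{i+1}$ for all $i<r$;
- **(S2)** $S_0\subseteq N(a)$ and $S_r\subseteq N(b)$;
- **(S3)** $S_i\setminus S_{i+1}$ is complete to $S_{i+1}\setminus S_i$ for all $i<r$.

By (S1), the set $\{i:v\in S_i\}$ is an interval for every vertex $v$.

**Lemma 4.1.** *If $G$ has a singleton witness, then for some nonadjacent $a,b$, every sweep from $a$ to $b$ has a separator that is not bisimplicial. If $G$ has a triad witness, then for some nonadjacent $a,b$, every sweep from $a$ to $b$ has a separator containing a triad.*

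*Proof.* Given a witness $(\{a\},B,C)$, choose $b\in B$. The connected set $B$ avoids $S_0\subseteq N(a)$, so $B\subseteq B_0$. Each vertex of $C$ has neighbors in both $A_0$ and $B_0$, and hence lies in $S_0$.

Now take a triad witness $(A,B,C)$ with $|A|+|B|$ minimum. At least two vertices of $C$ have exactly one neighbor in $A$. This is clear if $|A|=1$. Otherwise $G[A]$ has two non-cut vertices, and by minimality each is the only neighbor in $A$ of some vertex of $C$. The same holds for $B$. We can therefore name the vertices of $C$ as $x,y,z$ so that $x$ has a unique neighbor $a\in A$ and a unique neighbor $b\in B$.

Suppose that no separator of some sweep from $a$ to $b$ contains a triad. Put
$$K_i=S_i\cap(A\cup B\cup\{y,z\}).$$
Every $S_i$ contains $x$ and avoids $a,b$, so $x$ is anticomplete to $K_i$. Hence $K_i$ is a clique. By (S3), $K_i\cup K_{i+1}$ is also a clique.

The clique $K_i$ misses $y$ or $z$. Each of these two vertices forms a connected set with $A\cup B$. Since $S_i$ separates $a$ from $b$, the set $K_i$ must meet $A\cup B$.

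Now $K_0\subseteq N(a)$ misses $B$, so it meets $A$. If $K_i$ meets $A$, then $K_{i+1}$ misses $B$ because $K_i\cup K_{i+1}$ is a clique, so $K_{i+1}$ meets $A$. By induction $K_r$ meets $A$, contrary to $K_r\subseteq N(b)$. ∎

The next proof uses the familiar device of running two searches in alternation and charging the work to the smaller side, as in [7].

**Lemma 4.2.** *A sweep from $a$ to $b$ with $O(n)$ cuts can be computed in $O(n^2)$ time.*

*Proof.* Let $D$ be the component of $G-N[a]$ containing $b$. The first cut is $(V\setminus N[D],N(D),D)$. To obtain the last cut, start with $X=V\setminus N[D]$, add vertices of $N(X)\setminus N(b)$ for as long as possible, and apply (★) with $Y=\{b\}$. These two cuts satisfy (S1) and (S2), and are found in $O(n^2)$ time. We insert further cuts until (S3) holds.

*Insertion.* Let $(A,S,B)$ and $(A',S',B')$ be consecutive cuts, and let $p\in S\setminus S'$ and $q\in S'\setminus S$ be nonadjacent. By (S1), $p\in A'$ and $q\in B$. So $X=A+p$ and $Y=B'+q$ are anticomplete and rooted at $a$ and $b$.

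While neither of $N(X),N(Y)$ contains the other, add one vertex: alternately, a vertex of $N(X)\setminus N(Y)$ to $X$, and a vertex of $N(Y)\setminus N(X)$ to $Y$. The sets stay anticomplete and rooted. When the process stops, (★) or its symmetric version gives a cut $(A'',S'',B'')$ with $X\subseteq A''$ and $Y\subseteq B''$.

Since $A''$ is anticomplete to $B'$, we have $A\subseteq A''\subseteq V\setminus N[B']=A'$. Symmetrically, $B'\subseteq B''\subseteq B$. Inserting the new cut therefore preserves (S1).

*Cost of insertions.* Define the height of a cut $(A,S,B)$ as $|A|-|B|$. An insertion splits a gap between consecutive heights into two gaps
$$d_1\ge|X\setminus A|\ge1,\qquad d_2\ge|Y\setminus B'|\ge1.$$
So there are at most $2n$ insertions. By alternation, an insertion adds $O(\min(d_1,d_2))$ vertices to $X$ and $Y$.

Let $W=(A'\setminus A)\cup(B\setminus B')$, so that $|W|\le d_1+d_2$. A vertex outside $W$ lies in $A\cup B'\cup(S\cap S')$, and its membership in $X$, $Y$, $N(X)$ and $N(Y)$ never changes. Each addition thus takes $O(d_1+d_2)$ time, and the whole insertion takes $O(n+d_1d_2)$ time.

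The sum of the squared gaps starts at no more than $4n^2$ and drops by $2d_1d_2$ with each insertion. Hence all insertions take $O(n^2)$ time.

*Finding $p$ and $q$.* Process consecutive pairs of cuts from left to right. For each unmarked $v\in S\setminus S'$, search in $O(n)$ time for a nonneighbor in $S'\setminus S$. If one is found, perform an insertion and continue with the first of the two new pairs. Otherwise mark $v$.

A marked vertex $v$ never needs another search. Indeed, suppose its pair of cuts is later split using $p,q$. Then $v$ has a neighbor in $A\subseteq A''$ and is adjacent to $q\in B''$. So $v\in S''\setminus S'$, and $v$ is complete to $S'\setminus S''\subseteq S'\setminus S$.

Every search therefore marks a new vertex or causes an insertion, and there are $O(n)$ searches. ∎

**Lemma 4.3.** *Given a sweep with $O(n)$ cuts, one can find a separator $S_i$ that is not bisimplicial, or determine that none exists, in $O(n^2)$ time.*

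*Proof.* We use the standard offline technique of weighting edges by their deletion times. For $v\in\bigcup_i S_i$, write $\{i:v\in S_i\}=[f(v),g(v)]$. Give a pair $uv$ the weight $\min(g(u),g(v))$ if $u,v$ are nonadjacent, and the weight $-1$ otherwise.

Insert the vertices in nondecreasing order of $f$. Maintain a maximum-weight spanning tree $T$ of the complete weighted graph on the inserted vertices. Chin and Houck [8] showed that such a tree can be updated in $O(n)$ time when a vertex and its incident edges are inserted.

Just before inserting $v$, put $i=f(v)$, and let $X$ be the set of inserted vertices $u$ with $g(u)\ge i$. We test whether $X+v$ is bisimplicial. If it is not, we return $S_i\supseteq X+v$. Every nonempty $S_j$ lies in the set tested when its last vertex is inserted, so this procedure is correct.

The set $X$ is empty or lies in the previously tested set, so $\overline G[X]$ is bipartite. The edges of $\overline G[X]$ are exactly the inserted pairs of weight at least $i$. Hence the edges of $T$ of weight at least $i$ form a forest on $X$ with the same components as $\overline G[X]$. This forest determines the bipartition of each component. It therefore suffices to test whether the forest, together with the edges of $\overline G$ from $v$ to $X$, is bipartite. That takes $O(n)$ time. ∎

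**Corollary 4.4.** *One can decide in $O(n^{4.38})$ time whether $K_{2,3}$ is an induced minor of $G$.*

*Proof.* Compute a sweep for every nonadjacent pair. For each sweep, form the graph whose edges are the nonadjacent pairs of $G$ with intersecting intervals. Three pairwise intersecting intervals share a point, so this graph has a triangle exactly when some $S_i$ contains a triad. Triangles can be detected in $O(n^{2.38})$ time by matrix multiplication [9]. Now apply Lemma 4.1. ∎

## 5. The remaining witnesses

In this section and the next, adjacency refers to $G$. An *edge of $C$* is a pair of consecutive, and hence nonadjacent, vertices of the cycle $C$ of $\overline G$. We use the following observation twice.

> **(†)** Let $L,Z,R$ be disjoint cliques. If no vertex of $Z$ has nonneighbors in both $L$ and $R$, then $L\cup Z\cup R$ is bisimplicial.

To see this, add to $L$ the vertices of $Z$ complete to $L$, and add the others to $R$.

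**Lemma 5.1 (exchange).** *Let $A,B$ be connected and anticomplete, and put $S=N(A)\cap N(B)$. Let $v\in A$ be such that $A-v$ is connected. Let $P$ be the set of vertices of $S$ whose only neighbor in $A$ is $v$, and suppose $p\in P$.*

*Then $A-v$ and $B+p$ are connected and anticomplete, and their common neighborhood contains $(S\setminus P)+v$. In particular, if $G$ has no triad witness, the nonneighbors of $v$ in $S$ form a clique.*

*Proof.* The vertex $p$ has a neighbor in $B$ and none in $A-v$. The vertex $v$ is adjacent to $p$ and has a neighbor in $A-v$. Each vertex of $S\setminus P$ has neighbors in $A-v$ and in $B$. Finally, two nonadjacent nonneighbors of $v$ in $S$ would form a triad with $v$ inside $(S\setminus P)+v$. ∎

**Lemma 5.2 (routing).** *Let $B,Y$ be disjoint connected sets with an edge between them, and let $z\in N(B)$ be anticomplete to $Y$. Then there is a connected set $Y'$, anticomplete to $z$, such that $Y\subseteq Y'\subseteq Y\cup B$ and some $b\in B$ lies in $N(z)\cap N(Y')$.*

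*Proof.* Take a shortest path from $z$ to $Y$ with interior in $B$. Let $b$ be its second vertex, and add the vertices after $b$ to $Y$. ∎

Like Chudnovsky and Maier [3], we consider a shortest odd antihole in a separator, a minimal connected set dominating it, and the private neighbors of the non-cut vertices of that set. The exchange lemma lets us reduce this set to at most two vertices.

**Theorem 5.3.** *Suppose $G$ has a witness but no triad witness. Then it has a witness $(A,B,C)$ in which $|A|,|B|\le2$ and $C$ is an induced cycle of $\overline G$.*

*Consequently, $G\in\mathcal G_2$ if and only if $G$ is $K_{2,3}$-induced-minor-free and $N(A)\cap N(B)$ is bisimplicial for all anticomplete cliques $A,B$ of size one or two.*

*Proof.* Choose a witness with $|C|$ minimum and, subject to this, with $|A|+|B|$ minimum. Then $C$ is induced in $\overline G$ and $|C|\ge5$. By symmetry, it suffices to rule out $|A|\ge3$, so suppose $|A|\ge3$.

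For a non-cut vertex $v$ of $G[A]$, let $P(v)$ be the set of vertices of $C$ whose only neighbor in $A$ is $v$. These sets are pairwise disjoint, and they are nonempty by minimality.

Suppose that $G[A]$ has three non-cut vertices $v_1,v_2,v_3$. The vertices of $P(v_1)\cup P(v_2)\cup P(v_3)$ divide $C$ into at least three subpaths. At least one has odd length. Let $Q$ be a shortest subpath of odd length, and let $\ell$ be its length.

Some $P(v_i)$ contains neither end of $Q$, and is therefore disjoint from $Q$. Both ends of $Q$ are nonadjacent to $v_i$, so $Q$ and $v_i$ form an odd cycle of $\overline G$ of length $\ell+2$. By Lemma 5.1, this cycle belongs to a witness. Hence $|C|\le\ell+2$. So there are exactly two other subpaths, each of length one. The choice of $Q$ then gives $\ell=1$ and $|C|=3$, a contradiction.

Thus $G[A]$ has at most two non-cut vertices, so it is a path. Its ends $v,v'$ are nonadjacent. Choose $p\in P(v)$ and $p'\in P(v')$.

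Every vertex $c$ of $C$ is adjacent to $v$ or $v'$. Otherwise the sets $A\setminus\{v,v'\}$ and $B\cup\{p,p'\}$, with the triad $\{v,v',c\}$, would form a witness. Partition the vertices of $C$ into $L,R,Z$, according to whether they are adjacent to $v$ only, to $v'$ only, or to both. By Lemma 5.1, $L$ and $R$ are cliques.

By (†), one of the following holds.

- There are nonadjacent $z,z'\in Z$. In this case put $Y=\{z'\}$.
- Some $z\in Z$ has nonneighbors $l\in L$ and $r\in R$. In this case put $Y=\{l,r\}$. This set is connected because $C$ contains no triad.

In both cases $Y$ is anticomplete to $z$, and $v,v'\in N(z)\cap N(Y)$. Apply Lemma 5.2 to obtain $Y'$ and $b\in B$. The sets $\{z\}$ and $Y'$, with the triad $\{v,v',b\}$, form a triad witness. This is a contradiction. ∎

To reach $O(n^4)$ time we need one more property of these witnesses.

**Lemma 5.4.** *Suppose $G$ has no triad witness and no singleton witness. Let $(A,B,C)$ be a witness with $A=\{a_1,a_2\}$ and with $C$ induced in $\overline G$. Partition the vertices of $C$ into $L,R,Z$, according to whether they are adjacent to $a_1$ only, to $a_2$ only, or to both.*

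*If some edge of $C$ joins $L$ to $R$, then every edge of $C$ has an end that lies in $L\cup R$ and has a nonneighbor in $Z$.*

*Proof.* We have $|C|\ge5$. Since $L$ and $R$ are nonempty, both are cliques by Lemma 5.1. For $z\in Z$, let $z^-,z^+$ be the two vertices next to $z$ on $C$.

*Claim.* Let $lr$ be an edge of $C$ with $l\in L$ and $r\in R$. Let $z\in Z$ be such that $\{z^-,z^+\}$ is contained in neither $L$ nor $R$. Then $z$ is next to $l$ or $r$ on $C$.

Suppose not. Then $z$ is adjacent to $l,r,a_1,a_2$. The set $Y=\{z^-,z^+\}$ is connected, is anticomplete to $z$, and avoids $l,r$. The only vertex of $C$ nonadjacent to both $z^-$ and $z^+$ is $z$, so $l,r\in N(Y)$. The assumption on $z$ gives $a_1,a_2\in N(Y)$.

Apply Lemma 5.2 to obtain $Y'$ and $b\in B$. The vertices $l,r,a_1,b,a_2$, in this order, form a 5-cycle of $\overline G$ inside $N(z)\cap N(Y')$. This gives a singleton witness, a contradiction that proves the claim.

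Suppose an edge of $C$ had both ends in $Z$. Applying the claim to both ends and a fixed edge between $L$ and $R$ would give $|C|=4$. So $Z$ is a clique.

By (†), some $z\in Z$ has nonneighbors in both $L$ and $R$, and these must be $z^-$ and $z^+$. By the claim, every edge of $C$ between $L$ and $R$ has an end nonadjacent to $z$. Every other edge of $C$ joins $L\cup R$ to $Z$, and its end in $L\cup R$ has the required property. ∎

## 6. Proof of Theorem B

**Phase 1.** For every nonadjacent pair $a,b$, compute a sweep and test its separators. If one is not bisimplicial, return it. By Lemmas 4.2 and 4.3, this takes $O(n^4)$ time.

Assume from now on that all these tests pass. By Lemma 4.1, $G$ has no triad witness and no singleton witness. In particular, $N(a)\cap N(b)$ is bisimplicial for all nonadjacent $a,b$.

**Phase 2.** For every nonadjacent pair $a,b$, compute:

- a spanning forest $F_{ab}$ of $\overline G[N(a)\cap N(b)]$, with one tree for each component;
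- the set $U_{ab}$ of vertices that have a nonneighbor in $N(a)\cap N(b)$.

This takes $O(n^2)$ time per pair.

Now fix an edge $A=\{a_1,a_2\}$ of $G$. Call a component $D$ of $G-N[A]$ *relevant* if neither $a_1$ nor $a_2$ is complete to $N(D)$. For a relevant $D$, call $v\in N(D)$ *special for $D$* if, for some $i\in\{1,2\}$, the vertex $v$ is nonadjacent to $a_{3-i}$ and has a nonneighbor in $N(D)\cap N(a_i)$.

The last condition says that $v\in U_{a_ib}$ for some $b\in D$. So the vertices special for $D$ can be found in $O(n|D|)$ time.

Let $\Gamma(A,D)$ be the subgraph of $\overline G[N(D)]$ consisting of:

- all forests $F_{ab}$ with $a\in A$ and $b\in D$;
- all edges of $\overline G[N(D)]$ incident with a vertex special for $D$.

The algorithm tests whether $\Gamma(A,D)$ is bipartite, for every edge $A$ and every relevant $D$. If a test fails, it returns $N(D)$, which is then a minimal separator that is not bisimplicial. If all tests pass, it accepts.

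**Running time.** We claim that, for fixed $A$, each vertex $v$ is special for at most one component.

Suppose $v$ is special for distinct components $D,D'$. By symmetry, assume that $v$ is adjacent to $a_1$ and not to $a_2$. Choose nonneighbors $z\in N(D)$ and $z'\in N(D')$ of $v$, possibly equal. Since $D$ is relevant, Lemma 5.1 shows that the nonneighbors of $a_2$ in $N(D)$ form a clique. Hence $z$ is adjacent to $a_2$, and likewise so is $z'$.

Thus $Y=\{a_2,z,z'\}$ is connected and anticomplete to $v$. Apply Lemma 5.2 first with $D$ and then with $D'$. We obtain a connected set $Y''\supseteq Y$ anticomplete to $v$, and vertices $d\in D$ and $d'\in D'$ in $N(v)\cap N(Y'')$. Then $\{a_1,d,d'\}$ is a triad in $N(v)\cap N(Y'')$. This contradiction proves the claim.

If $s_D$ vertices are special for $D$, then $\Gamma(A,D)$ is built and tested in $O(n(|D|+s_D))$ time. By the claim, these costs sum to $O(n^2)$ for each $A$. Finding the components and their neighborhoods also takes $O(n^2)$ time. So Phase 2 takes $O(n^4)$ time.

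**Correctness of acceptance.** Suppose that $G\notin\mathcal G_2$ passes Phase 1. Take a witness $(A,B,C)$ from Theorem 5.3. There is no singleton witness, so $|A|=|B|=2$.

Say that an edge of $C$ is *split by $A$* if its ends have no common neighbor in $A$, and define *split by $B$* in the same way. By exchanging $A$ and $B$ if necessary, we may assume that either some edge of $C$ is split by $A$, or no edge of $C$ is split by either set.

Let $D$ be the component of $G-N[A]$ containing $B$. The vertices of $C$ lie in $N(D)$. The component $D$ is relevant, since there is no singleton witness.

If some edge of $C$ is split by $A$, then Lemma 5.4 shows that every edge of $C$ has an end special for $D$. So $\Gamma(A,D)$ contains the odd cycle $C$.

Otherwise, each edge of $C$ lies in $\overline G[N(a)\cap N(b)]$ for some $a\in A$ and $b\in B$. This graph is bipartite, so the ends of the edge are joined in $F_{ab}$ by a path of odd length. Replacing each edge of $C$ by such a path gives an odd closed walk in $\Gamma(A,D)$.

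In both cases the algorithm rejects. ∎

## 7. Proof of Theorem C

Fix $k\ge3$. The problem is in $\Pi_2^p$: it asks whether, for every set $S$, there is a partition of $S$ into $k$ cliques or $S$ is not a minimal separator. The latter condition can be checked in polynomial time.

We reduce from the $\Pi_2^p$-complete problem [10] of deciding the truth of
$$\Phi=\forall x_1\dots x_m\ \exists y\ \varphi(x,y),$$
where $y$ is a tuple of variables and $\varphi$ is in 3-CNF. Identify an assignment to $x$ with the set $I\subseteq\{1,\dots,m\}$ of indices of its true variables. Call $I$ *good* if $\varphi(I,y)$ is satisfiable. After adding $2k$ unused universal variables, we may assume that if $\Phi$ is false, then some $I$ with $k\le|I|\le m-k$ is not good.

We construct a graph $H$ such that $\overline H\in\mathcal G_k$ if and only if $\Phi$ is true. In this section, a *coloring* is a proper coloring with colors $1,\dots,k$.

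### The base graph

Introduce new variables $e,x_1',\dots,x_m'$, and put
$$\psi=e\ \vee\ \Big(\varphi(x,y)\wedge\bigwedge_i(x_i\leftrightarrow x_i')\Big).$$
We write $\psi$ in CNF by adding $e$ to every clause of the conjunction.

Apply the standard reduction from satisfiability to 3-coloring [11], and add $k-3$ universal vertices. The resulting graph contains a clique $c_1,\dots,c_k$ and a vertex for each variable. Its colorings in which each $c_j$ has color $j$ give every variable color 1 (true) or 2 (false), and they realize exactly the satisfying assignments of $\psi$.

Construct $J$ from this graph in three steps.

1. For each $i$, add a vertex $u_i$ adjacent to $x_i$ and to all $c_j$ with $j\ne1$. Also add a vertex $w_i$ adjacent to $x_i'$ and to all $c_j$ with $j\neq2$.
2. Replace every edge $vz$ by a *wire*: delete the edge, add a vertex $v'$ adjacent to $z$, and add a $(k-1)$-clique complete to $\{v,v'\}$. Different wires use different new vertices.
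3. Add the edges $u_iw_j$ for all $i\ne j$.

A coloring of the ends of a wire extends to the wire exactly when the two colors differ. If one end is deleted, it always extends.

Name the colors so that each $c_j$ has color $j$. Then $u_i$ has color 1 and forces $x_i$ to be false, while $w_i$ has color 2 and forces $x_i'$ to be true. The edges added in step 3 impose no further condition.

Put $s=c_1$ and $t=e$. Let $U=\{u_1,\dots,u_m\}$ and $W=\{w_1,\dots,w_m\}$, and define
$$A_I=\{u_i:i\in I\},\qquad B_I=\{w_i:i\notin I\}.$$

**Lemma 7.1.**

1. *$J$ has a coloring.*
2. *$J-(A_I\cup B_I)$ has a coloring in which $s,t$ have different colors if and only if $I$ is good.*
3. *If $A,B$ are complete to each other in $J$ and $|A|,|B|\ge k$, then one of them lies in $U$ and the other in $W$.*

*Proof.* For part 1, make $e$ and all $x_i'$ true, and make all $x_i$ false.

For part 2, the colors of $s$ and $t$ differ exactly when $e$ is false. In that case $\psi$ requires $x=x'$ and $\varphi(x,y)$. The remaining vertices of $U\cup W$ require exactly that this common assignment be $I$.

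For part 3, consider a wire with ends $v,z$, extra vertex $v'$ and clique $K$. Every vertex of $K+v'$ has degree $k$. If a vertex of $K$ lies in $A$, then $B$ is its whole neighborhood, so $v,v'\in B$. This gives $A\subseteq N_J(v)\cap N_J(v')=K$, which is too small. By symmetry, $K$ also avoids $B$. If $v'$ lay in one of $A,B$, the other would contain $K$, which we have just excluded.

So $A\cup B$ contains no vertex added in step 2. The only edges among the other vertices run between $U$ and $W$, and part 3 follows. ∎

### The fuse

We now add a gadget that acts as an edge $st$, but ceases to do so when any one of its vertices is deleted. It is based on Hajós's construction of color-critical graphs.

A *link* from a vertex $v$ to a vertex $v'$ consists of two new disjoint $(k-1)$-cliques $Q,Q'$ and a new vertex $q'$. Fix a vertex $q\in Q$ and a vertex $p\in Q'$, and call $p$ the *port*. Add edges so that:

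- $v$ is complete to $Q$;
- $q$ and $q'$ are complete to $Q'$;
- $v'$ is complete to $(Q-q)+q'$.

**Lemma 7.2.** *Every coloring of a link gives $v$ and $v'$ the same color. Moreover, for any colors $\sigma,\gamma$:*

1. *there is a coloring in which $v,v'$ have color $\sigma$ and $p$ has color $\gamma$;*
2. *after deleting any one vertex other than $v,v'$, there is a coloring in which $v$ has color $\sigma$, $v'$ does not, and $p$ has color $\gamma$ if it is still present.*

*Proof.* The clique $Q'$ forces $q$ and $q'$ to have the same color. So $v$ and $v'$ see the same $k-1$ colors, and must themselves have the same color.

For part 1, give $q,q'$ a color $\xi\notin\{\sigma,\gamma\}$. Color $Q$ with the colors other than $\sigma$, and color $Q'$ with the colors other than $\xi$, giving $p$ the color $\gamma$.

For part 2, modify this coloring according to the deleted vertex $d$.

- If $d\in(Q-q)+q'$, give $v'$ the former color of $d$.
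- If $d\in Q'$, give $q'$ the former color of $d$, and give $v'$ the color $\xi$.
- If $d=q$, choose $z\in Q-q$. Give $v'$ the former color of $z$, and give $z$ the color $\xi$.

Each modification is proper and has the required properties. ∎

Let $Y_1,\dots,Y_N$ be all the nonempty subsets of $V(J)$ of size at most $k-1$. Put $s_0=s$. Construct $H$ from $J$ by adding:

- new vertices $s_1,\dots,s_N$ and the edge $s_Nt$;
- for each $j$, a link from $s_{j-1}$ to $s_j$, whose port is made complete to $Y_j$.

Since $k$ is fixed, this takes polynomial time. Let $F=V(H)\setminus V(J)$.

**Lemma 7.3.**

1. *$H-d$ has a coloring for every $d\in F$.*
2. *$H-(A_I\cup B_I)$ has a coloring if and only if $I$ is good.*

*Proof.* Given a coloring of $J$ or of $J-(A_I\cup B_I)$, prescribe for the $j$th port a color that does not appear on $Y_j$. If $s,t$ have different colors, then Lemma 7.2(1) extends the coloring to all of $F$. Conversely, when all of $F$ is present, the links force $s_N$ to have the color of $s$, so $s,t$ must have different colors. Part 2 now follows from Lemma 7.1(2).

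For part 1, take a coloring of $J$. By the previous paragraph, we may assume that $s,t$ have the same color $\sigma$. Let $j$ be such that $d=s_j$ or $d$ is one of the new vertices of the $j$th link. Color the earlier links with both ends $\sigma$.

If $d\ne s_j$, apply Lemma 7.2(2) to the $j$th link, and let $\tau\ne\sigma$ be the resulting color of $s_j$. If $d=s_j$, apply Lemma 7.2(1) to that link, and choose any $\tau\ne\sigma$. Color all later links with both ends $\tau$. Use the prescribed port colors throughout. The edge $s_Nt$ is either absent or properly colored. ∎

### Correctness of the reduction

A set $S$ is a union of $k$ cliques of $\overline H$ exactly when $H[S]$ has a coloring.

**Suppose $\Phi$ is true.** Let $S$ be a minimal separator of $\overline H$, with distinct full components $A,B$. In $H$, the sets $A,B$ are complete to each other, and no vertex of $S$ is complete to $A$ or to $B$.

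If $F\not\subseteq S$, then $H[S]$ has a coloring by Lemma 7.3(1). So assume $F\subseteq S$. Then $A,B\subseteq V(J)$. Moreover $|A|,|B|\ge k$, since otherwise some port would be complete in $H$ to $A$ or to $B$.

By Lemma 7.1(3), we may assume that $A=A_I$ for some $I$. Every vertex of $B_I$ is complete to $A$ in $H$, so $S$ avoids $A_I\cup B_I$. Since $I$ is good, Lemma 7.3(2) gives a coloring of $H[S]$. Hence $\overline H\in\mathcal G_k$.

**Suppose $\Phi$ is false.** Choose a set $I$ that is not good and satisfies $k\le|I|\le m-k$. Put $S=V(H)\setminus(A_I\cup B_I)$. In $\overline H$, the sets $A_I,B_I$ are anticomplete cliques, each of size at least $k$.

We check that no vertex of $S$ is complete in $H$ to either of them.

- A vertex outside $U\cup W$ has at most $k-1$ neighbors in $U\cup W$.
- A vertex $u_j\in S$ has $j\notin I$. It has no neighbor in $A_I$ and is nonadjacent to $w_j\in B_I$.
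- A vertex $w_j\in S$ has $j\in I$. It has no neighbor in $B_I$ and is nonadjacent to $u_j\in A_I$.

So $A_I$ and $B_I$ are full components of $\overline H-S$, and $S$ is a minimal separator of $\overline H$. By Lemma 7.3(2), $H[S]$ has no coloring. Hence $\overline H\notin\mathcal G_k$. This proves Theorem C. ∎
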